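\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\def\Pic{\operatorname{Pic}}
\def\rk{\operatorname{rk}}
\def\tr{\operatorname{tr}}
\def\fix{\operatorname{fix}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\begin{document}

\title[Approximation of coherent cohomology]{Failure of Benjamini--Schramm approximation for coherent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14H30, 32L10, 58J50}
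\keywords{L\"uck approximation, Kazhdan's inequality, \'etale coverings, theta characteristics, theta divisors}

\begin{abstract}
When finite \'etale coverings of a complex projective manifold converge, in the sense of Benjamini--Schramm, to a Galois covering, their normalized Hodge numbers converge to the $L^2$ Hodge numbers of the limit. We show that the corresponding statement for the cohomology of a vector bundle is false. It fails for a theta characteristic on an explicit curve of genus $3$. For every vector bundle on a very general curve of genus at least $3$ and every free abelian limit, we determine the smallest and the largest possible growth rate of the space of sections.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected smooth complex projective variety with fundamental group $\Pi=\pi_1(X,x_0)$, and let $X_\infty\to X$ be the Galois covering attached to a normal subgroup $N\subseteq\Pi$. Let $E$ be a vector bundle on $X$; its pullbacks will also be written $E$. The von Neumann dimension \cite{at} of the space of square integrable harmonic $E$-valued $(0,q)$-forms on $X_\infty$ is denoted by $h^q_{(2)}(X_\infty,E)$. Consider connected finite \'etale coverings $X_n\to X$ of degree $d_n$. For $u\in\Pi$ let $\fix(u,X_n)$ be the proportion of the fiber over $x_0$ that is fixed by $u$. The $X_n$ are said to \emph{converge to} $X_\infty$, in the sense of Benjamini--Schramm, if
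$$\lim_{n\to\infty}\fix(u,X_n)=\begin{cases}1&\text{for }u\in N,\\ 0&\text{for }u\notin N.\end{cases}$$
In other words, the fibers form a sofic approximation of $\Pi/N$. Geometrically, most balls of any given radius in $X_n$ are copies of balls in $X_\infty$. The classical example is a tower of Galois coverings whose groups have intersection $N$. An inequality going back to Kazhdan \cite{ka} says that $\limsup h^q(X_n,E)/d_n\leqslant h^q_{(2)}(X_\infty,E)$.

For Betti numbers the analogous inequality is an equality. This is the theorem of L\"uck \cite{lu} for Galois towers. It was extended to non-Galois coverings by Farber \cite{fa} and to sofic approximations by Elek--Szab\'o \cite{es}. By the Hodge decomposition, equality follows for $E=\Omega^p_X$; see Yoo--Yum \cite{yy} for towers, and Chen--Fu \cite[Proposition 4.1]{cf} for the relation with the convergence of Bergman kernels. These proofs use the integrality of the cellular chain complex, which has no counterpart for a general vector bundle. However, Jaikin-Zapirain \cite{jz} proved that integrality is not needed for combinatorial operators: the normalized rank of any matrix over the \emph{complex} group algebra converges to its $L^2$ rank along every sofic approximation. On the coherent side, Di Cerbo--Lombardi \cite{dl} studied the limits of normalized cohomology ranks along the abelian coverings that come from the Albanese variety. To our knowledge, the following question has been open, even for line bundles on curves.

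\begin{question}\label{main}
Is Kazhdan's inequality an equality for every vector bundle? That is, if $X_n$ converges to $X_\infty$, does $h^q(X_n,E)/d_n$ tend to $h^q_{(2)}(X_\infty,E)$?
\end{question}

We answer Question \ref{main} in the negative. On the curve $y^2=x^3-x$, $w^2=x^2+1$ of genus $3$ there is a theta characteristic $L$ such that $h^0(X_n,L)/d_n$ tends to $1$ along one sequence and to $0$ along another, while both sequences converge to the same infinite cyclic covering (Theorem \ref{explicit}). Thus the normalized number of harmonic spinors on a Riemann surface, unlike the normalized Betti numbers, is not determined by the local geometry. Counterexamples follow in every dimension and every degree $q$, and for the tangent bundle of a surface (Corollary \ref{higher}).

The second part of the note measures the failure exactly, for all vector bundles on a very general curve of genus $g\geqslant3$ and all limits with group $\bZ^k$. The largest possible limit of $h^0(X_n,E)/d_n$ is the $L^2$ number, and the smallest is the lower bound given by Riemann--Roch and the Harder--Narasimhan filtration (Theorem \ref{general}). In particular, for a semistable bundle of slope $g-1$ the answer to Question \ref{main} is positive if and only if the bundle has a theta divisor (Corollary \ref{theta}).

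The coverings we construct are not Galois. The special case of Question \ref{main} in which the $X_n$ form a Galois tower is not decided here (see Remark \ref{galois}).

\section{Twisting along cocycles of small support}

Let $Y$ be a smooth projective variety. For $c\in H^1(Y,\bR)$, represented by a harmonic form, let $P_c$ be the trivial $C^\infty$ line bundle with the flat connection $d+2\pi ic$, regarded as a holomorphic line bundle. The map $c\mapsto P_c$ identifies $H^1(Y,\bR)/H^1(Y,\bZ)$ with $\Pic^0(Y)$ as a real Lie group. In particular, if $\Pi/N\simeq\bZ^k$, the unitary characters of $\Pi/N$ form a real torus $T\subseteq\Pic^0(X)$ of dimension $k$. We begin with two known facts.

\begin{lemma}\label{heat}
{\rm (i)} If $X_n$ converges to $X_\infty$, then
$$\limsup h^q(X_n,E)/d_n\leqslant h^q_{(2)}(X_\infty,E).$$

{\rm (ii)} If $\Pi/N\simeq\bZ^k$, then $h^q_{(2)}(X_\infty,E)=\min_{P\in T}h^q(X,E\otimes P)$.
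\end{lemma}
\begin{proof}
Choose metrics on $X$ and $E$. Let $k_t$ be the heat kernel of the Dolbeault Laplacian on $E$-valued $(0,q)$-forms on the universal covering. For $u\in\Pi$ let $\kappa_t(u)$ be the integral of $\tr k_t(z,uz)$ over a fundamental domain. By the Gaussian decay of $k_t$, the sum $\sum_u|\kappa_t(u)|$ is finite. The heat trace on $X$ with coefficients in a unitary local system with character $\tau$ is $\sum_u\tau(u)\kappa_t(u)$. The von Neumann heat trace on $X_\infty$ is $\Theta(t)=\sum_{u\in N}\kappa_t(u)$, and it decreases to $h^q_{(2)}(X_\infty,E)$ as $t\to\infty$. Now
$$h^q(X_n,E)/d_n\leqslant\sum_{u\in\Pi}\fix(u,X_n)\kappa_t(u),$$
and the right side tends to $\Theta(t)$ by dominated convergence. This gives (i).

In (ii), orthogonality of characters shows that $\Theta(t)$ is the average over $P\in T$ of the heat traces of $E\otimes P$. Letting $t\to\infty$, we find that $h^q_{(2)}(X_\infty,E)$ is the average of $h^q(X,E\otimes P)$. By semicontinuity this function equals its minimum outside a proper real analytic subset of $T$, which has measure zero.
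\end{proof}

From now on $X$ is a curve of genus $g\geqslant2$, unless we say otherwise. We fix a cell structure on $X$ with one vertex $x_0$, with $2g$ oriented edges and with one face, and we lift it to all coverings. The edges give generators of $\Pi$.

\begin{definition}
Let $Y\to X$ be a connected finite \'etale covering and $c$ an integral cellular $1$-cocycle on $Y$. The \emph{size} $|c|$ is the number of edges on which $c$ is not zero. For $m\geqslant1$ we denote by $Y(c,m)\to Y$ the $\bZ/m$-covering defined by $c$. Its vertices are the pairs $(v,j)$, with $v$ a vertex of $Y$ and $j\in\bZ/m$, and an edge $e$ from $v$ to $v'$ lifts to edges from $(v,j)$ to $(v',j+c(e))$.
\end{definition}

A cocycle of small size has little effect on the local geometry, however large $m$ is. Its effect on cohomology is governed by the circle $\{P_{\theta c}:\theta\in\bR/\bZ\}$ in $\Pic^0(Y)$.

\begin{proposition}\label{sparse}
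{\rm (i)} Assume that the class of $c$ is not zero, and put
$$\mu=\min_{\theta}h^0(Y,E\otimes P_{\theta c}).$$
For every sufficiently large prime $m$, the curve $Y(c,m)$ is connected and
$$h^0(Y(c,m),E)=h^0(Y,E)+(m-1)\mu.$$

{\rm (ii)} Assume that $Y_n$ converges to $X_\infty$, and let $c_n$ be cocycles on $Y_n$ such that $|c_n|/\deg(Y_n/X)\to0$. Then any sequence of connected coverings $Y_n(c_n,m_n)$ of $X$ converges to $X_\infty$.
\end{proposition}
\begin{proof}
(i) For a large prime $m$ the class of $c$ is not divisible by $m$, so the covering is connected. The direct image of its structure sheaf is $\bigoplus_{j\in\bZ/m}P_{jc/m}$. The set of $\theta\in\bR/\bZ$ with $h^0(Y,E\otimes P_{\theta c})>\mu$ is a proper real analytic subset, hence finite. For large $m$ it contains no point of order $m$, and the formula follows.

(ii) Let $u\in\Pi$ be a word of length $l$, and lift the corresponding edge path to $Y_n$ starting at a vertex $v$. Given a position in the word and an edge of $Y_n$, there is at most one $v$ for which the lift traverses that edge at that position. So the lift meets the support of $c_n$ for at most $l|c_n|$ vertices $v$. For any other $v$, the element $u$ fixes $(v,j)$ if and only if it fixes $v$. Therefore
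$$|\fix(u,Y_n(c_n,m_n))-\fix(u,Y_n)|\leqslant l|c_n|/\deg(Y_n/X),$$
which tends to zero.
\end{proof}

To compute $\mu$ we use the standard first order obstruction to deforming a section (compare \cite[Chapter IV]{acgh}).

\begin{lemma}\label{first}
Let $L$ be a line bundle on a curve $Y$ and let $c\in H^1(Y,\bR)$. Suppose that for each nonzero $s\in H^0(Y,L)$ there is $s'\in H^0(Y,K_Y\otimes L^{-1})$ with $\int_Yc\wedge ss'\neq0$. Then $H^0(Y,L\otimes P_{\theta c})=0$ for all sufficiently small $\theta\neq0$.
\end{lemma}
\begin{proof}
Otherwise there are nonzero numbers $\theta_j\to0$ and smooth sections $s_j$ of $L$, of $L^2$ norm one, with $\bar\partial s_j=-2\pi i\theta_jc^{0,1}s_j$. By the elliptic estimate and Rellich's lemma, a subsequence converges in $L^2$ to a holomorphic section $s$ of norm one. For holomorphic $s'$, Stokes' theorem gives $\int_Y\bar\partial(s_js')=0$, so $\int_Yc\wedge s_js'=0$. In the limit $\int_Yc\wedge ss'=0$ for all $s'$, which contradicts the hypothesis.
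\end{proof}

We now describe the example. Let $C=\bC/(\bZ+i\bZ)$, with origin $o$ and Weierstrass function $\wp$. The number $\wp(1/2)$ is real and positive. The function $x=\wp/\wp(1/2)$ and a multiple $y$ of $\wp'$ satisfy $y^2=x^3-x$. Let $f:X\to C$ be the double covering defined by
$$w^2=x^2+1.$$
It is branched exactly at the four simple zeros of $x^2+1$. So $X$ has genus $3$, and $f_*\cO_X=\cO_C\oplus\cO_C(-2o)$. The holomorphic form $\omega=dz/w$ has divisor $2f^*o$, so that $L=f^*\cO_C(o)$ is a theta characteristic. Put
$$C_n=\bC/(\bZ+in\bZ),\qquad Y_n=X\times_CC_n,\qquad X_\infty=X\times_C(\bC/\bZ).$$
These are connected because $f$ is ramified. The covering $X_\infty\to X$ has group $\bZ$, and its quotients $Y_n$, of degree $n$, converge to it.

\begin{theorem}\label{explicit}
With this notation, $h^0_{(2)}(X_\infty,L)=1$ and $h^0(Y_n,L)/n=1$ for all $n$. On the other hand, there are connected finite \'etale coverings $X_n\to X$ which converge to $X_\infty$ and satisfy
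$$\lim_{n\to\infty}h^0(X_n,L)/d_n=0.$$
\end{theorem}
\begin{proof}
Every $P\in T$ is of the form $f^*Q$ with $Q\in\Pic^0(C)$, and
$$h^0(X,L\otimes f^*Q)=h^0(C,Q(o))+h^0(C,Q(-o))=1.$$
So $h^0_{(2)}(X_\infty,L)=1$ by Lemma \ref{heat}(ii). Let $D_n\subset C_n$ be the preimage of $o$, a divisor of degree $n$. In the same way, $H^0(Y_n,L)=H^0(C_n,\cO(D_n))$ has dimension $n$. It consists of the meromorphic functions $\varphi$ on $C_n$ with at most simple poles along $D_n$ and no other poles. The sections of $K_{Y_n}\otimes L^{-1}$ are the forms $\psi\omega$ with $\psi$ in the same space.

On the line $z=t+i/2$, $t\in\bR$, the function $x$ is finite and real. Hence
$$z=t+i/2,\qquad w=\sqrt{x^2+1}>0,\qquad t\in\bR/\bZ,$$
defines a simple closed curve $\gamma_n\subset Y_n$. It maps bijectively onto the curve $\gamma_1\subset X$. We may assume that $\gamma_1$ avoids $x_0$ and is transversal to the edges. Let $c_n$ be the cocycle that assigns to an edge of $Y_n$ its intersection number with $\gamma_n$. Then $|c_n|$ is at most the number of points in which $\gamma_1$ meets the edges of $X$, which does not depend on $n$.

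The reflection $\sigma(z)=\bar z+i$ is an antiholomorphic involution of $C_n$. It preserves $D_n$ and fixes every point $t+i/2$. So if $0\neq\varphi\in H^0(C_n,\cO(D_n))$, then $\psi=\overline{\varphi\circ\sigma}$ lies in the same space, and
$$\pm\int_{Y_n}c_n\wedge\varphi\psi\omega=\int_{\gamma_n}\varphi\psi\omega=\int_0^1\frac{|\varphi(t+i/2)|^2}{\sqrt{x(t+i/2)^2+1}}\,dt>0.$$
The inequality is strict because $\varphi$ has only finitely many zeros. In particular the class of $c_n$ is not zero. By Lemma \ref{first}, $H^0(Y_n,L\otimes P_{\theta c_n})=0$ for some $\theta$.

By Proposition \ref{sparse}(i) we can choose a prime $m_n\geqslant n$ such that $X_n=Y_n(c_n,m_n)$ is connected and $h^0(X_n,L)=n$. Since $d_n=nm_n$, we get $h^0(X_n,L)/d_n=1/m_n\to0$. By Proposition \ref{sparse}(ii), $X_n$ converges to $X_\infty$.
\end{proof}

\begin{remark}
(i) The surface $X_n$ is obtained by cutting $m_n$ copies of $Y_n$ along one loop of bounded length and gluing them cyclically. It has the same genus as $Y_{nm_n}$. Yet the space $H^0(L)$ of positive harmonic spinors \cite{hi} has dimension $n$ on the first surface and $nm_n$ on the second. Alternating between the two sequences gives a convergent sequence of coverings along which the normalized dimension has no limit.

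(ii) The positivity used above is familiar from the theory of line bundles on real curves; see for instance Vinnikov \cite{vi}. Here it allows one short loop to obstruct all $n$ sections at once. This cannot happen for a cellular operator, whose rank changes by a bounded amount when it is modified on a bounded number of cells.
\end{remark}

\begin{corollary}\label{higher}
{\rm (i)} For all $e\geqslant1$ and $0\leqslant q\leqslant e$, Question \ref{main} has a negative answer in degree $q$ for a line bundle on a smooth projective variety of dimension $e$.

{\rm (ii)} It has a negative answer for $q=0$ and the tangent bundle of a smooth projective surface.
\end{corollary}
\begin{proof}
The varieties below have the same fundamental group as $X$, and we use the coverings induced by $X_n$ and $X_\infty$.

(i) Since $\chi(L)=0$, Theorem \ref{explicit} holds with $h^1$ in place of $h^0$. On $X\times(\bP^1)^{e-1}$ take the exterior product of $L$ with $j$ copies of $\cO(-2)$ and $e-1-j$ copies of $\cO$. By the K\"unneth formula and Lemma \ref{heat}(ii), this is a counterexample in degrees $j$ and $j+1$.

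(ii) Let $S=\bP(\cO_X\oplus L)$, and let $S_n$ and $S_\infty$ be its coverings. For $P\in T$ we have $H^0(X,T_X\otimes P)=0$, hence
$$H^0(S,T_S\otimes P)=H^0(X,(L\oplus\cO_X\oplus L^{-1})\otimes P).$$
So $h^0_{(2)}(S_\infty,T_S)=1$. In the same way $h^0(S_n,T_S)=h^0(X_n,L)+1=o(d_n)$.
\end{proof}

\begin{remark}\label{galois}
If $\Pi/N\simeq\bZ^k$, a counterexample can neither consist of Galois coverings nor be a tower. For Galois coverings $\fix(u,X_n)$ is $0$ or $1$, and $N$ is the normal closure of a finite set. For a tower $\fix(u,X_n)$ does not increase with $n$. In both cases $X_n$ is a quotient of $X_\infty$ for large $n$. Then $h^q(X_n,E)/d_n$ is an average of numbers $h^q(X,E\otimes P)$ with $P\in T$, and it tends to $h^q_{(2)}(X_\infty,E)$ by Lemma \ref{heat}. We do not know whether equality holds for Galois towers with an arbitrary group $\Pi/N$.
\end{remark}

\section{Vector bundles on a very general curve}

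In this section positivity is replaced by Zariski density. We shall see that a cocycle of small size can generate almost the whole Jacobian of a covering. For a vector bundle $E$ on a curve $Y$ of genus $g_Y\geqslant2$, put
$$a(E)=\max_{F\subseteq E}\chi(F),\qquad b(E)=\min_{P\in\Pic^0(Y)}h^0(Y,E\otimes P),$$
where $F$ runs over all subsheaves, including $0$. Clearly $h^0(Y,E\otimes P)\geqslant a(E)$ for every $P\in\Pic^0(Y)$.

\begin{lemma}\label{hn}
If $p:Y\to X$ is a connected \'etale covering of degree $d$ and $E$ is a vector bundle on $X$, then $a(p^*E)=d\,a(E)$.
\end{lemma}
\begin{proof}
Let $E_j$ be the Harder--Narasimhan quotients of $E$. By semistability, a subsheaf $F_j\subseteq E_j$ has $\chi(F_j)\leqslant\max(0,\chi(E_j))$. It follows that $a(E)\leqslant\sum_j\max(0,\chi(E_j))$. Equality is attained by the step of the filtration made of the slopes greater than $g-1$. Finally, $p^*$ preserves the Harder--Narasimhan filtration and multiplies Euler characteristics by $d$.
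\end{proof}

The number $b(E)$ was studied by Raynaud \cite{ra}, who showed that it can exceed $a(E)$. What we need is a bound for the difference that does not involve the genus.

\begin{lemma}\label{twist}
Let $E$ be a vector bundle of rank $r$ on $Y$, and let $B\subseteq\Pic^0(Y)$ be an abelian subvariety of codimension $e$. Then a general $P\in B$ satisfies
$$h^0(Y,E\otimes P)\leqslant a(E)+r^2+re.$$
\end{lemma}
\begin{proof}
For $j\in\bZ$ let $h(j)$ be the minimum of $h^0(E\otimes P)$ on $\Pic^j(Y)$, and put $\rho(j)=h(j)-h(j-1)$. Let $U_j\subseteq\Pic^j(Y)$ be the dense open set of those $P$ for which $h^0(E\otimes P)=h(j)$ and $h^0(E\otimes P(-y))=h(j-1)$ for some $y\in Y$. For any $P$, let $F_P\subseteq E$ be the smallest subbundle with $H^0(F_P\otimes P)=H^0(E\otimes P)$. Its rank is the largest rank of an evaluation map $H^0(E\otimes P)\to(E\otimes P)|_y$. So $\rk F_P=\rho(j)$ for $P\in U_j$.

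Since $F_P\subseteq F_{P(y)}$, we have $0\leqslant\rho(j)\leqslant\rho(j+1)\leqslant r$. Hence we can fix $j$ with $0\leqslant j\leqslant r$ and $\rho(j)=\rho(j+1)$. Then
\begin{equation}\label{same}
F_P=F_{P(y)}\qquad\text{whenever }P\in U_j\text{ and }P(y)\in U_{j+1}.
\end{equation}
Take $P_0\in\Pic^j(Y)$ and points $y_1,y'_1,\ldots,y_{g_Y},y'_{g_Y}$, all general, and set $P_\nu=P_{\nu-1}(y_\nu-y'_\nu)$. All $P_\nu$ lie in $U_j$, and all $P_{\nu-1}(y_\nu)=P_\nu(y'_\nu)$ lie in $U_{j+1}$. So $F_{P_0}=F_{P_{g_Y}}$ by \eqref{same}. By Jacobi inversion, $(P_0,P_{g_Y})$ is a general point of $\Pic^j(Y)\times\Pic^j(Y)$. Thus $F_P$ equals a fixed subbundle $F$ for general $P\in\Pic^j(Y)$.

For general $P$ and all but finitely many $y$, it now follows from \eqref{same} that
$$h^0(F\otimes P(y))-h^0(F\otimes P)=\rho(j+1)=\rk F.$$
By Riemann--Roch, $h^1(F\otimes P(y))=h^1(F\otimes P)$. By Serre duality this says that every section of $K_Y\otimes F^\vee\otimes P^{-1}$ vanishes at $y$. Hence $h^1(F\otimes P)=0$, and
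$$h(0)\leqslant h(j)=\chi(F\otimes P)=\chi(F)+j\rk F\leqslant a(E)+r^2.$$

The image of $Y$ under an Abel--Jacobi map generates the $e$-dimensional abelian variety $\Pic^0(Y)/B$. Its iterated sums grow in dimension until they fill that variety, which therefore happens after at most $e$ steps. So every $Q\in\Pic^e(Y)$ can be written as $P(D)$, with $P\in B$ and $D$ effective of degree $e$. Taking $Q$ general, we obtain a point $P\in B$ with
$$h^0(E\otimes P)\leqslant h^0(E\otimes Q)=h(e)\leqslant h(0)+re.$$
The lemma follows by semicontinuity.
\end{proof}

We assume for the rest of the note that $X$ is very general of genus $g\geqslant3$. This means that we remove countably many proper analytic subsets from Teichm\"uller space, so as to ensure the following three properties.
\begin{enumerate}
\item[(a)] The Jacobian of $X$ is simple.
\item[(b)] For every nontrivial torsion line bundle $P$, the bundle $K_X\otimes P$ is globally generated.
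\item[(c)] For every finite \'etale covering $Y\to X$, each rational Hodge substructure of $H^1(Y,\bQ)$ remains a Hodge substructure when $X$ is deformed.
\end{enumerate}
Property (a) is classical. If $K_X\otimes P$ has a base point, then $P\simeq\cO_X(y-y')$ for two points $y\neq y'$. When $P$ is torsion, this gives a map $X\to\bP^1$ totally ramified at $y$ and $y'$. By Riemann--Hurwitz it has at most $2g$ further branch points. Such curves depend on at most $2g-1<3g-3$ parameters, whence (b). For (c), note that a rational subspace $W$ is a Hodge substructure if and only if $\dim(W_\bC\cap H^{1,0})\geqslant\frac12\dim W$. This is a closed analytic condition on Teichm\"uller space. There are countably many pairs $(Y,W)$, and we remove all those loci which are proper subsets.

Let $p:Y\to X$ be a connected \'etale covering with finite abelian group $G$. A character $\lambda\in\widehat G$ defines a local system $\bC_\lambda$ and a line bundle $P_\lambda$ on $X$. We have $p_*\cO_Y=\bigoplus_\lambda P_\lambda$ and $H^1(Y,\bC)=\bigoplus_\lambda H^1(X,\bC_\lambda)$. For a nontrivial cyclic subgroup $D\subseteq\widehat G$, the sum of the $H^1(X,\bC_\lambda)$ over the generators $\lambda$ of $D$ is the complexification of a rational subspace $H_D$. Thus
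$$H^1(Y,\bQ)=H^1(X,\bQ)\oplus H^{\rm new},\qquad H^{\rm new}=\bigoplus_DH_D.$$
The next lemma is closely related to Looijenga's work on Prym representations \cite{lo}. We prove it by differentiating the period map, following the method of Landesman--Litt \cite{ll} and Landesman--Litt--Sawin \cite{lls}.

\begin{lemma}\label{simple}
Every rational Hodge substructure $W\subseteq H^{\rm new}$ is a sum of some of the $H_D$.
\end{lemma}
\begin{proof}
Let $W'$ be the orthogonal complement of $W$ in $H^{\rm new}$ for the intersection form. It is a Hodge substructure, and
$$W^{1,0}\oplus W'^{\,1,0}=H^0(X,V),\qquad\text{where }V=\bigoplus_{\lambda\neq1}K_X\otimes P_\lambda.$$
The trace form of $p_*\cO_Y$ gives a perfect symmetric pairing $V\otimes V\to K_X^2$, which pairs the summand of $\lambda$ with that of $\lambda^{-1}$.

Let $\alpha\in W^{1,0}$, $\beta\in W'^{\,1,0}$ and $\xi\in H^1(X,T_X)$. Deform $X$ in the direction $\xi$. By (c), $\alpha$ extends to a holomorphic family $\alpha_t$ of holomorphic forms whose classes lie in $W_\bC$. So the cup product of $\alpha_t$ with the constant class $\beta$ is zero. By Griffiths' formula for the derivative of the period map, the derivative of this cup product at $t=0$ is, up to a nonzero constant, the Serre pairing
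$$\langle p^*\xi,\alpha\beta\rangle_Y=\langle\xi,\tr(\alpha\beta)\rangle_X.$$
As $\xi$ is arbitrary, $\tr(\alpha\beta)=0$ in $H^0(X,K_X^2)$.

Therefore the subsheaves $U,U'\subseteq V$ generated by $W^{1,0}$ and $W'^{\,1,0}$ are orthogonal. By (b) we have $U+U'=V$. So $U\cap U'$ is orthogonal to $V$, hence zero, and $V=U\oplus U'$. The summands of $V$ are pairwise non-isomorphic line bundles of the same degree, so every endomorphism of $V$ is diagonal. Hence there is a set $\Sigma$ of nontrivial characters such that $U$ is the sum of the $K_X\otimes P_\lambda$ with $\lambda\in\Sigma$, and $U'$ is the sum of the others. Orthogonality forces $\Sigma=\Sigma^{-1}$.

The inclusions $W^{1,0}\subseteq H^0(U)$ and $W'^{\,1,0}\subseteq H^0(U')$ are equalities, because both pairs of spaces have direct sum $H^0(V)$. Adding complex conjugates gives $W_\bC=\bigoplus_{\lambda\in\Sigma}H^1(X,\bC_\lambda)$. Since $W$ is rational and every $H^1(X,\bC_\lambda)$ is nonzero, $\Sigma$ is stable under Galois conjugation. This is the assertion.
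\end{proof}

\begin{proposition}\label{dense}
Let $s$ be the number of nontrivial cyclic subgroups of $\widehat G$, and assume $s>0$. There is an integral cocycle $c$ on $Y$, with nonzero class and $|c|\leqslant4s$, such that the Zariski closure of the circle $\{P_{\theta c}\}$ in $\Pic^0(Y)$ is an abelian subvariety of codimension $g$.
\end{proposition}
\begin{proof}
Choosing one lift of each cell of $X$ identifies the coboundary $C^1(Y,\bZ)\to C^2(Y,\bZ)$ with a $\bZ[G]$-linear map $\bZ[G]^{2g}\to\bZ[G]$. Let $\partial_\nu$ be the image of the $\nu$-th basis vector $e_\nu$. Each edge of $Y$ occurs twice, with opposite signs, in the boundaries of the faces. So $\partial_\nu$ is a difference of two elements of $G$. Since $G$ is commutative, the cochains
\begin{equation}\label{koszul}
v(\partial_\nu e_{\nu'}-\partial_{\nu'}e_\nu),\qquad v\in G,\quad1\leqslant\nu<\nu'\leqslant2g,
\end{equation}
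are cocycles, and they have size at most $4$.

Their components at the trivial character vanish. If $\lambda\neq1$, then some $\lambda(\partial_\nu)$ is nonzero, because $G$ acts trivially on $H^2(Y,\bC)$. In that case the vectors $\lambda(\partial_\nu)e_{\nu'}-\lambda(\partial_{\nu'})e_\nu$ span the kernel of the linear form $e_\nu\mapsto\lambda(\partial_\nu)$ on $\bC^{2g}$. It follows that the classes of the cocycles \eqref{koszul} span $H^{\rm new}$.

For each $D$, choose one of them whose class has a nonzero component in $H_D$. A general integral combination $c$ of the chosen cocycles has a nonzero component in every $H_D$, and $|c|\leqslant4s$. The Zariski closure of the connected subgroup $\{P_{\theta c}\}$ is the abelian subvariety attached to the smallest rational Hodge substructure that contains the class of $c$. By Lemma \ref{simple} this substructure is $H^{\rm new}$, so the codimension is $g$.
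\end{proof}

\begin{theorem}\label{general}
Let $X$ be a very general curve of genus $g\geqslant3$, let $X_\infty\to X$ be a Galois covering with group $\bZ^k$, $k\geqslant1$, and let $E$ be any vector bundle on $X$. Then $h^0_{(2)}(X_\infty,E)=b(E)$, and every sequence $X_n$ converging to $X_\infty$ satisfies
$$a(E)\leqslant\liminf_{n\to\infty}\frac{h^0(X_n,E)}{d_n}\leqslant\limsup_{n\to\infty}\frac{h^0(X_n,E)}{d_n}\leqslant b(E).$$
Each of the numbers $a(E)$ and $b(E)$ is the limit of $h^0(X_n,E)/d_n$ for some such sequence.
\end{theorem}
\begin{proof}
By (a) the torus $T$ is Zariski dense in $\Pic^0(X)$. So $h^0_{(2)}(X_\infty,E)=b(E)$ by Lemma \ref{heat}(ii). The upper bound is then Lemma \ref{heat}(i), and the lower bound follows from Lemma \ref{hn}.

For a prime $\ell$ let $Y_\ell$ be the quotient of $X_\infty$ by $\ell\bZ^k$. These coverings have degree $\ell^k$ and converge to $X_\infty$ as $\ell\to\infty$. The number $h^0(Y_\ell,E)/\ell^k$ is an average of values $h^0(X,E\otimes P)$, so it is at least $b(E)$. By the upper bound it tends to $b(E)$.

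The character group of $(\bZ/\ell)^k$ has $(\ell^k-1)/(\ell-1)$ nontrivial cyclic subgroups. So the cocycle $c_\ell$ on $Y_\ell$ given by Proposition \ref{dense} satisfies $|c_\ell|/\ell^k\leqslant4/(\ell-1)$. Put $r=\rk E$. The circle $\{P_{\theta c_\ell}\}$ is Zariski dense in an abelian subvariety of codimension $g$. Hence Lemmas \ref{twist} and \ref{hn} give
$$\min_\theta h^0(Y_\ell,E\otimes P_{\theta c_\ell})\leqslant\ell^ka(E)+r^2+rg.$$
By Proposition \ref{sparse}(i) there is a prime $m_\ell\geqslant\ell$ such that $X_\ell=Y_\ell(c_\ell,m_\ell)$ is connected and
$$\frac{h^0(X_\ell,E)}{m_\ell\ell^k}\leqslant\frac{h^0(Y_\ell,E)}{m_\ell\ell^k}+a(E)+\frac{r^2+rg}{\ell^k}.$$
The right side tends to $a(E)$. By Proposition \ref{sparse}(ii), $X_\ell$ converges to $X_\infty$.
\end{proof}

Recall that a bundle $E$ of slope $g-1$ is said to have a theta divisor if $H^0(X,E\otimes P)=0$ for some $P\in\Pic^0(X)$.

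\begin{corollary}\label{theta}
Let $X$ and $X_\infty$ be as in Theorem \ref{general}, and let $E$ be semistable of slope $g-1$. Then $h^0(X_n,E)/d_n$ tends to $h^0_{(2)}(X_\infty,E)$ for every sequence $X_n$ converging to $X_\infty$ if and only if $E$ has a theta divisor.
\end{corollary}
\begin{proof}
Here $a(E)=0$, and $E$ has a theta divisor if and only if $b(E)=0$.
\end{proof}

\begin{remark}
Raynaud \cite{ra} constructed semistable bundles of slope $g-1$ without a theta divisor on every curve of genus $g\geqslant2$. So on a very general curve of genus at least $3$, Question \ref{main} has a negative answer for every covering with group $\bZ^k$, $k\geqslant1$, including the maximal abelian covering.
\end{remark}

\end{document}
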